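\documentclass[preprint,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\cH{{\cal H}}
\def\cE{{\cal E}}
\def\cA{{\cal A}}
\def\cX{{\cal X}}

\begin{document}

\title{Solving the Brane-Bulk Interaction at Short Wavelengths:
Density Perturbations in a Randall-Sundrum Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Using the full linearized five-dimensional equations, we determine how bulk
gravitons affect short-wavelength density perturbations on an expanding
Randall-Sundrum brane. For any smooth expansion history obeying the strict null
energy condition, we show that the expansion in the brane-bulk coupling
converges, and we reduce the nonlocal equation on the brane to a local one
with a bounded remainder. For a constant equation of state $w$ we then follow
the primordial growing mode from the big bang to the infinite future. When
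$0<w<1$, sound waves inside the horizon are not dissipated, and the factor $Q(k)$
by which the bulk changes their final amplitude has a finite limit as
$k\to\infty$. For radiation this establishes the plateau seen in numerical work.
For dust there is no plateau. We prove that
$Q(k)\sim C_\infty k^{-3}\exp(\Lambda\sqrt k)$, with $C_\infty>0$ and
$\Lambda=\Gamma(1/3)^3/(2^{1/6}\sqrt3\,\pi)$, where $k$ is the wave number in units
of the AdS curvature at the time when the density equals the brane tension.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we study linear density perturbations of a fluid living on the
brane of the one-brane Randall-Sundrum model \cite{rs}. The brane is spatially
flat and $Z_2$ symmetric, and it moves through a bulk which is pure $AdS^5$ before
being perturbed. For each comoving wave number $k$, the density contrast is a single
degree of freedom coupled to infinitely many bulk modes. Because the brane
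accelerates, the resulting equations do not separate.

Bin\'etruy, Bucher and Carvalho \cite{bbc} modelled this situation by an
oscillator attached to the moving end of a string. They wrote the influence of
the bulk as a formal series in the coupling, identified its dissipative and
nonlocal parts, and asked how much of what is finally seen on the brane comes
from the initial state of the bulk. They did not estimate the terms of the
series, and they left the gravitational problem itself for later work.

Much has been learned about that problem. The scalar perturbations of the bulk
derive from one master variable \cite{muk,kis}, which can be formally eliminated
in favor of an integro-differential equation \cite{muk2}. The coupled system is
well posed for each fixed $k$ \cite{deffayet}. Bulk corrections to subhorizon growth
were discussed in ref.~\cite{ks}. Remazeilles \cite{rem} applied the
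approach of ref.~\cite{bbc} to a general expansion history and estimated
dissipation rates with the help of a near-brane approximation. The work closest to ours is that of
Cardoso, Hiramatsu, Koyama and Seahra \cite{chks}, whose equations we use. They
integrated these numerically in the radiation era and found that modes entering
the horizon at high energy are amplified. The gain in power over general
relativity reaches about 50 and appears to level off at large $k$
\cite{chks,review}. To our knowledge this saturation has not been derived, and the
corresponding transfer function for pressureless matter has not been obtained.

We settle both questions, without approximating the bulk geometry or assuming
that the brane moves slowly. Let the fluid have a constant ratio $w$ of pressure
to density. Let $Q(k)$ be the late-time amplitude of the primordial growing mode,
divided by the amplitude found when the force exerted by the bulk is omitted.
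We set the AdS radius $\ell$ to one, and take the scale factor $a$ to be one when the
density $\rho$ equals the brane tension $\sigma$. Our main result is that, as
$k\to\infty$,
\be
Q(k)\ \longrightarrow\ Q_\infty(w)<\infty\qquad (0<w<1),
\label{main1}
\ee
whereas
\be
Q(k)=\bigl[C_\infty+o(1)\bigr]\,k^{-3}\,e^{\Lambda\sqrt k},\qquad
\Lambda=\frac{\Gamma(1/3)^3}{2^{1/6}\sqrt3\,\pi}\approx3.148\qquad(w=0),
\label{main2}
\ee
with $0<C_\infty<\infty$.

The physical origin of (\ref{main2}) is that gravity is five-dimensional, and hence
stronger, below the length $\ell$ \cite{gt}. This is the explanation given in
ref.~\cite{chks} for the amplification of radiation. A growth rate proportional to
$\sqrt k$ could be guessed by treating the bulk as static, as is commonly done for
other braneworlds \cite{km}. That approximation, however, fails at horizon
crossing, where the brane is ultrarelativistic and real gravitons are emitted.
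To obtain (\ref{main2}) one must show that the primordial mode does excite the
instability, and control the gravitons well enough to fix the power of $k$.

In Section II we choose coordinates in which the gravitational equations are
exactly those of an oscillator on a string. For an arbitrary expansion history
we prove that the series in the coupling converges, and we eliminate the bulk
up to a bounded remainder. In Section III we specialize to constant $w$, construct the growing
mode, and prove (\ref{main1}). In Section IV we treat dust and prove
(\ref{main2}). Section V summarizes the results and their limitations.

\section{The Brane-Bulk System for an Arbitrary Expansion History}

\subsection{An oscillator coupled to a string}

The bulk metric is $z^{-2}(-d\tau^2+d{\bf x}^2+dz^2)$, and the bulk occupies the region
$z>1/a$. Primes denote derivatives with respect to the conformal time $\eta$ on the
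brane, and $\cH=a'/a=aH$. With $\epsilon=\rho/\sigma$, the Friedmann equation reads
$H^2=\epsilon(2+\epsilon)$. In this section $w$ and the sound speed $c_s$ may vary smoothly
with time. We assume that $H>0$, $\epsilon>0$ and $1+w>0$, and that $c_s^2$ is either positive or
identically zero.

For adiabatic perturbations of a perfect fluid, the master variable $\Omega$ and the comoving
density contrast $\Delta$ obey eqns.~(18), (28) and (33) of ref.~\cite{chks}:
\begin{gather}
\Omega_{\tau\tau}=\Omega_{zz}+\frac3z\Omega_z+\Bigl(\frac1{z^2}-k^2\Bigr)\Omega,\qquad
\bigl[\partial_n\Omega+(1+\epsilon)\Omega\bigr]_b=-\frac{6\epsilon a^3}{k^2}\Delta,
\label{master}\\
\Delta''+(1+3c_s^2-6w)\cH\Delta'+\bigl[c_s^2k^2+3a^2\epsilon(A+B\epsilon)\bigr]\Delta
=\frac{k^4(1+w)}{3a^3}\Omega_b .
\label{delta}
\end{gather}
The subscript $b$ denotes the value on the brane,
$\partial_n=a^{-1}[-H\partial_\tau+(1+\epsilon)\partial_z]$,
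$A=6c_s^2-1-8w+3w^2$ and $B=3c_s^2-9w-4$. We define
\be
s=a^2\sqrt{\frac{\epsilon}{1+w}},\quad Y=s\Delta,\quad
u=\frac{k^3z\,\Omega}{3\sqrt2},\quad
\gamma=k\sqrt{2\epsilon(1+w)},\quad \omega=c_sk .
\ee
Because $w'=-3\cH(1+w)(c_s^2-w)$, the friction coefficient in (\ref{delta}) is
$2s'/s$. Therefore
\be
Y''+(\omega^2-U)Y=\gamma u_b,\qquad U=\frac{s''}s-3a^2\epsilon(A+B\epsilon).
\label{osc}
\ee
The bulk equation becomes $u_{\tau\tau}=u_{zz}+u_z/z-k^2u$.

We now bring the brane to rest, using Fermi coordinates for the flat metric
$-d\tau^2+dz^2$:
\be
\tau=\tau_b(\eta)-H\xi,\qquad z=\frac1a+(1+\epsilon)\xi=\frac{1+\mu\xi}a,\qquad \xi\ge0,
\ee
where $\mu=a(1+\epsilon)$. From $\tau_b'=1+\epsilon$ and $\epsilon'=-3\cH\epsilon(1+w)$ we find
\be
-d\tau^2+dz^2=-N^2d\eta^2+d\xi^2,\qquad N=1+g\xi,\qquad g=3a\epsilon(1+w).
\ee
Since $g>0$, these coordinates have no caustic in the bulk, in contrast to Gaussian normal
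coordinates for the curved metric. Light rays obey $d\xi/d\eta=\pm N$, so none arrives from
$\xi=\infty$ in a finite time. Eqns.~(\ref{master}) become
\be
(Mu')'=(Tu_\xi)_\xi-k^2Tu,\qquad (Tu_\xi)_b=-F,
\label{string}
\ee
with
\be
M=z/N,\qquad T=zN,\qquad F=\gamma Y .
\ee
This is a string of density $M$ and tension $T$, pulled at its end by the force $F$.
No approximation has been made.

\subsection{The energy of the string}

We introduce two time-dependent inner products and the string energy,
\be
(u,v)_0=\int_0^\infty\! Muv\,d\xi,\quad
(u,v)_1=\int_0^\infty\! T(u_\xi v_\xi+k^2uv)\,d\xi,\quad
E=\tfrac12\|u'\|_0^2+\tfrac12\|u\|_1^2 .
\ee
Eqn.~(\ref{string}) says that for every fixed test function $v(\xi)$
\be
\frac{d}{d\eta}(u',v)_0+(u,v)_1=Fv_b .
\label{weak}
\ee
For given $F$ this is a standard hyperbolic problem, with a unique solution of finite energy
for data of finite energy \cite{lm}. The energy relations below are understood in
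integrated form. From $M\le T$, $T\ge1/a$ and $v_b^2=-2\int vv_\xi\,d\xi$ we obtain
\be
\|v\|_0\le k^{-1}\|v\|_1,\qquad v_b^2\le\frac ak\|v\|_1^2 .
\label{trace}
\ee
The logarithmic derivatives
\be
\frac{z'}z=-\cH\,\frac{1+g\xi}{1+\mu\xi},\qquad \frac{N'}N=\frac{g'\xi}{1+g\xi}
\label{logder}
\ee
are bounded in $\xi$. We may therefore choose a positive increasing function $\phi(\eta)$
such that $\phi'/\phi$ is an upper bound for both $-M'/M$ and $T'/T$. Multiplying
(\ref{string}) by $u'$ and integrating gives
\be
E'-Fu_b'=-\frac12\int M'u'^2d\xi+\frac12\int T'(u_\xi^2+k^2u^2)\,d\xi\ \le\ \frac{\phi'}{\phi}E,
\label{energy0}
\ee
or equivalently
\be
\Bigl(\frac{E-Fu_b}{\phi}\Bigr)'\le-\Bigl(\frac F\phi\Bigr)'u_b .
\label{energy}
\ee

Suppose that the string is unexcited at $\eta_0$, and put
\be
J(\eta)=|F/\phi|(\eta_0)+\int_{\eta_0}^\eta|(F/\phi)'|\,d\eta,\qquad
\bar e^{\,2}=\sup_{[\eta_0,\eta]}2E/\phi .
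\ee
By (\ref{trace}), $|u_b|\le\bar e\sqrt{a\phi/k}$ on this interval. Integrating
(\ref{energy}) then gives $\bar e^{\,2}/2\le2J\bar e\sqrt{a\phi/k}$, so that
\be
\sqrt{2E/\phi}\le4J\sqrt{a\phi/k},\qquad |u_b|\le\frac{4a\phi}{k}\,J .
\label{response}
\ee
This bound on the retarded response includes all reflections from the
curved bulk and from the moving brane.

\subsection{Convergence of the expansion in the coupling}

We expand as in ref.~\cite{bbc}, with the Neumann condition as the zeroth-order
boundary condition. Fix a compact interval $[\eta_0,\eta_1]$ and let $k\ge1$. Let $Y_0$
solve (\ref{osc}) with the given brane data, driven by the free evolution of the
given bulk data. Let $Y_{j+1}$ solve (\ref{osc}) with zero data, driven by the
retarded field that $Y_j$ produces. Here and below, $C$ denotes constants independent of $k$
and of time, which may change from line to line.

Put $e_j^2=Y_j'^2+(1+\omega^2)Y_j^2$. Eqn.~(\ref{osc}) gives
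$e_{j+1}'\le Ce_{j+1}+\gamma|u_b|$. Since $\gamma$ is proportional to $k$,
eqn.~(\ref{response}) gives
\be
\gamma|u_b|\le Ck\Bigl(|Y_j(\eta_0)|+\int_{\eta_0}^\eta e_j\,d\eta\Bigr).
\ee
The first term is absent for $j\ge1$. Hence $e_1\le Ck(\eta-\eta_0)\sup e_0$, and each further
order costs one factor of $Ck$ and two time integrations. By induction,
\be
e_j(\eta)\le\frac{(Ck)^j(\eta-\eta_0)^{2j-1}}{(2j-1)!}\,\sup e_0\qquad(j\ge1).
\label{series}
\ee
Thus $\sum_jY_j$ converges to a solution {\it for every expansion history and every strength of the
coupling}. The difference of two solutions with the same data is reproduced by the iteration, so it
vanishes. Summing (\ref{series}) shows that the amplification over the interval is at most
$\exp(C\sqrt k)$. We shall see that dust attains this order of growth.

\subsection{Eliminating the bulk}

At large $k$ it is better to resum the series. Assume that $c_s$ stays below a constant less
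than one. A disturbance of frequency $\omega$ then cannot propagate along the string, and the
oscillator carries an evanescent cloud with it. We define the profile $f(\eta,\xi)$ of this cloud by
\be
(f,v)_1-\omega^2(f,v)_0=\gamma v_b\qquad\hbox{for all }v .
\label{cloud}
\ee
By (\ref{trace}) the quadratic form on the left is at least $(1-c_s^2)\|v\|_1^2$, so $f$ exists and is
unique. The dimensionless strength of the coupling is
\be
\kappa=\sqrt{g/k},\qquad\hbox{since}\qquad \gamma^2a/k=\tfrac23\kappa^2k^2 .
\ee
Let $\lambda(\eta)$ bound $|M'/M|$, $|T'/T|$, $|\gamma'/\gamma|$ and $|(c_s^2)'|$.
Setting $v=f$ in (\ref{cloud}), and $v=f'$ in its time derivative, we find
\be
\|f\|_1\le C\kappa k,\qquad \|f'\|_1\le C\lambda\kappa k,\qquad
0\le\gamma f_b\le Ckg,\qquad |(\gamma f_b)'|\le C\lambda kg .
\label{fbounds}
\ee

We now introduce dressed variables for the oscillator,
\be
y=Y+(f,u)_0,\qquad p=Y'+(f,u')_0 .
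\ee
Eqns.~(\ref{weak}) and (\ref{cloud}) give
\be
(f,u')_0'=(f',u')_0+\gamma f_bY-\omega^2(f,u)_0-\gamma u_b .
\ee
The last term cancels the bulk force in (\ref{osc}), leaving the exact equations
\be
y'=p+r_1,\qquad p'=-\omega^2y+WY+r_2,\qquad W=U+\gamma f_b,
\label{dressed}
\ee
where $r_1=(f',u)_0+\int M'fu\,d\xi$ and $r_2=(f',u')_0$. By (\ref{trace}) and
(\ref{fbounds}),
\be
k|y-Y|+|p-Y'|\le C\kappa\sqrt E,\qquad k|r_1|+|r_2|\le C\lambda\kappa\sqrt E .
\label{remainder}
\ee
Apart from the terms bounded in (\ref{remainder}), the bulk only shifts the squared frequency by the real,
local quantity $-\gamma f_b$. All dissipation and all nonlocality in time reside
in those terms. It remains to control $E$ over an infinite range of
time, which we do next for constant $w$.

\section{Examples With a Constant Equation of State}

We take $0\le w=c_s^2<1$ and write $n=3(1+w)$. Then
\be
\epsilon=a^{-n},\qquad g=na^{1-n},\qquad \cH=a^{1-n}\sqrt{1+2a^n}.
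\ee
Constants may now depend on $w$. We have $g\le n\cH$ and may take $\lambda=C\cH$. Since $U$ is a
linear combination of $a^2\epsilon$ and $a^2\epsilon^2$, we also have $|U|\le C\cH^2$ and $|U'|\le C\cH^3$.
Eqn.~(\ref{logder}) gives $T'\le0$ and, because $g\le n\mu$,
\be
-\frac{M'}{\cH M}=\frac{1+g\xi}{1+\mu\xi}-\frac{(n-1)g\xi}{1+g\xi}
\le1+\frac{(n-1)g\xi}{n+g\xi}-\frac{(n-1)g\xi}{1+g\xi}\le1 .
\ee
We may therefore set $\phi=a$ at all times.

\subsection{The growing mode}

Near the big bang, $\eta=a^{n-1}[1+O(a^n)]/(n-1)$ and
\be
U=\frac{\nu(\nu-1)}{\eta^2}+O(\eta^{-1}),\qquad \nu=\frac{3n}{2(n-1)} .
\ee
We define the {\it growing mode} by
\be
Y/(k\eta)^\nu\to1,\qquad \eta Y'/(k\eta)^\nu\to\nu,\qquad E/a\to0\qquad(\eta\to0).
\label{initial}
\ee
It has $\Delta\propto\eta^2$ at early times, and no bulk excitation other than the one generated by
the brane. For radiation it is the dominant growing mode of ref.~\cite{chks}.

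To construct it, let $k\ge1$ and suppose that $|Y|+\eta|Y'|\le L(k\eta)^\nu$ for small $k\eta$.
The product $\gamma\eta^\nu/a$ vanishes linearly in $\eta$. We may therefore send $\eta_0\to0$ in
(\ref{response}), with $J\le CL(\gamma/a)(k\eta)^\nu$. The solutions started at different $\eta_0$ converge,
because $E/a$ cannot increase for a free wave. For the same reason, their limit is the
only solution of (\ref{string}) with $E/a\to0$. It satisfies
\be
\gamma|u_b|\le CLkg\,(k\eta)^\nu\le CL\,\frac k\eta\,(k\eta)^\nu .
\ee
The terms $\omega^2Y$ and $[U-\nu(\nu-1)/\eta^2]Y$ obey the same bound. We treat all three as
a source for $\partial_\eta^2-\nu(\nu-1)/\eta^2$, whose retarded Green's function is
$(\eta^\nu\tilde\eta^{1-\nu}-\eta^{1-\nu}\tilde\eta^{\nu})/(2\nu-1)$. One iteration multiplies $L$
by $O(k\eta)$. The iteration is thus a contraction for small $k\eta$, uniformly in $k$, and the
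growing mode exists and is unique. Section IIC extends it to all later times.

We shall also need its behavior at horizon crossing when $k$ is large. Put
$a_*=k^{-1/(n-1)}$, and use the variables $\alpha=a/a_*$, $k\eta$, $k\xi$ and $u/\sqrt{ka_*}$. Then
\be
\frac gk=n\alpha^{1-n},\qquad a_*z=\frac1\alpha+(\alpha^{-n}+a_*^n)k\xi,\qquad
\frac{\cH}k=\alpha^{1-n}\sqrt{1+2a_*^n\alpha^n},
\label{scaled}
\ee
and $k$ enters (\ref{osc}) and (\ref{string}) only through the parameter $a_*^n$, which tends to
zero. The estimates above, applied to the rescaled equations, are uniform for
$0\le a_*^n\le1$. They bound $Y$, its first two derivatives with respect to $k\eta$, and $E/k^2$
on compact intervals of $\alpha$. Every sequence $k\to\infty$ therefore has a subsequence along which $Y$ and
$Y'/k$ converge locally uniformly and the rescaled $u$ converges weakly. The limit solves the equations with
$a_*^n=0$. It obeys (\ref{initial}), because the bounds near $\eta=0$ are uniform, and so it is unique.
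It follows that {\it $Y$ and $Y'/k$ converge at fixed $\alpha$ as $k\to\infty$.} We call this the
scaling limit.

\subsection{Fluids with pressure: the absence of dissipation}

Let $0<w<1$. Define the amplitude of the sound wave, the total energy and a small parameter by
\be
\cA=\sqrt{Y^2+Y'^2/\omega^2},\qquad \cE=\tfrac12\omega^2\cA^2+E,\qquad \delta=\sqrt{\cH/k}.
\ee
Consider any solution of finite energy, and any time $\eta_0$ at which $\delta_0$ is below a
sufficiently small constant. We show that $\cA$ has a limit as $\eta\to\infty$, and that
\be
|\cA(\infty)-\cA(\eta_0)|\le C\,\delta_0\sqrt{\cE_0}/k .
\label{nodiss}
\ee

Note first that $\kappa\le C\delta$. Also, $\delta$ decreases at least as fast as $a^{-(n-2)/4}$, so that
$\int_{\eta_0}^\infty\cH\delta\,d\eta\le C\delta_0$. By (\ref{trace}),
$|\gamma Yu_b|\le C\kappa\cE$, and hence $\tilde\cE=\cE-\gamma Yu_b$ equals $\cE[1+O(\delta)]$.
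Eqns.~(\ref{osc}) and (\ref{energy0}) give
\be
\tilde\cE'\le UYY'-\gamma'Yu_b+\cH E\le\cH(1+C\delta)\,\tilde\cE .
\ee
Consequently
\be
\cE\le C\cE_0\,\frac a{a_0},\qquad
\kappa\sqrt\cE\le C\delta_0\sqrt{\cE_0}\,\Bigl(\frac a{a_0}\Bigr)^{-(n-2)/2}.
\label{decay}
\ee
The energy may grow, but the coupling decays faster.

Next put $I^2=p^2+(\omega^2-W)y^2$. By (\ref{fbounds}), $|W|\le Ck\cH\le\omega^2/2$ and
$|W'|\le Ck\cH^2$. Replacing $WY$ by $Wy$ in (\ref{dressed}) produces an error of the
same size as the bound on $r_2$. We obtain
\be
|I'|\le C\cH\kappa\sqrt\cE+C\cH\delta^2I,\qquad
|I-\omega\cA|\le C\kappa\sqrt\cE+C\delta^2I .
\ee
By (\ref{decay}) and Gronwall's inequality, $I$ converges, and its total change is at most
$C\delta_0\sqrt{\cE_0}$. The right side of the second inequality tends to zero, and at $\eta_0$ it is also at most
$C\delta_0\sqrt{\cE_0}$. This proves (\ref{nodiss}).

Eqn.~(\ref{nodiss}) has two immediate consequences. A sound wave well inside the horizon loses at most a
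fraction $O(\delta_0)$ of its amplitude to an initially empty bulk during the entire future. Conversely,
bulk gravitons of energy $E_0$ contribute at most $C\delta_0\sqrt{E_0}/k$ to the final amplitude
on the brane. For these modes this bounds the weight of the bulk initial state, the question
raised in ref.~\cite{bbc}.

We now apply (\ref{nodiss}) to the growing mode. By (\ref{scaled}) there is a fixed
$\alpha_1$ beyond which $\delta$ is small for all $k\ge1$. At $\alpha_1$ the quantity $\cE/k^2$ is bounded
uniformly in $k$, so (\ref{decay}) gives $\cE/k^2\le C\alpha$ afterwards. At a fixed
$\alpha>\alpha_1$, we have $\delta^2\to\alpha^{1-n}$ as $k\to\infty$, and $\cA$ tends to its scaling limit
$\hat\cA(\alpha)$. Therefore
\be
\limsup_{k\to\infty}|\cA(\infty)-\hat\cA(\alpha)|\le C\alpha^{-(n-2)/2}.
\ee
Since $\alpha$ can be taken arbitrarily large, $\cA(\infty)$ converges as $k\to\infty$.

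The same argument applies with $\gamma=0$. In that case the scaling limit obeys
$Y''+[wk^2-\nu(\nu-1)/\eta^2]Y=0$. Its solution is a multiple of
$\sqrt\eta\,J_{\nu-1/2}(\omega\eta)$, whose asymptotic amplitude is not zero. The ratio $Q(k)$ of the
two final amplitudes thus has a finite limit, which is (\ref{main1}).

For radiation, $s$ is constant and (\ref{initial}) fixes the primordial curvature perturbation
independently of $k$. So $\cA(\infty)$ is itself proportional to the enhancement over general
relativity measured in ref.~\cite{chks}, and that enhancement converges too.

\section{Pressureless Matter: Exponential Amplification}

For $w=0$ we have $s=\sqrt a$, $g=3/a^2$, $\mu=a+a^{-2}$ and $F=\sqrt2\,k\Delta/a$. It is
convenient to use the time $\theta=\int_0^\eta d\eta/a$, with derivatives denoted by dots. Then
\be
\dot a=\sqrt{1+2a^3},\qquad \ddot\Delta=V\Delta+\sqrt2\,k\,u_b,\qquad V=3a+\frac{12}{a^2}.
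\label{dust}
\ee
The infinite future lies at the finite time
\be
\theta_\infty=\int_0^\infty\frac{da}{\sqrt{1+2a^3}}
=\frac{2^{-1/3}}3\,\frac{\Gamma(1/3)\Gamma(1/6)}{\Gamma(1/2)}=\frac\Lambda{\sqrt2},
\ee
where we used $\Gamma(1/6)=2^{-1/3}\sqrt{3/\pi}\,\Gamma(1/3)^2$.

We now normalize the growing mode by $\Delta/a^4\to1$ as $a\to0$. Here
$\alpha=a\sqrt k$, and the quantity having a scaling limit is $k^2\Delta$. Without the bulk force,
$\dot a/a^3$ solves (\ref{dust}), and reduction of order gives the growing mode
\be
D=\frac{7\dot a}{a^3}\int_0^a\frac{\tilde a^6\,d\tilde a}{(1+2\tilde a^3)^{3/2}}\simeq\frac75\,a
\qquad(a\to\infty).
\ee
Hence
\be
Q(k)=\frac57\lim_{a\to\infty}\frac\Delta a ,
\label{Qdust}
\ee
where the existence of the limit is part of what we shall prove.

\subsection{The sign of the bulk force}

The retarded kernel of the bulk oscillates, so it is not obvious that the force in (\ref{dust}) is
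attractive. We show that it is, by an argument in the spirit of the energy principle
of plasma stability \cite{lmp}. Suppose that up to some time
\be
\Delta>0\quad\hbox{and}\quad\Delta/a^2\ \hbox{is nondecreasing}.
\label{hyp}
\ee
Then $F>0$ and $(F/a)'\ge0$. Put $h=E-Fu_b$. Since $E\ge0$, we have $-u_b\le h/F$, and
(\ref{energy}) becomes
\be
(h/a)'\le(F/a)'\,h/F,\qquad\hbox{that is,}\qquad(h/F)'\le0 .
\ee
By (\ref{response}), both $E/F$ and $u_b$ vanish as $\eta\to0$. Thus $h\le0$, or $E\le Fu_b$.
We measure the excitation of the bulk by $Z=\sqrt{aE/k}$, so that (\ref{trace}) gives
$|u_b|\le\sqrt2Z$. The inequality $E\le Fu_b$ then yields
\be
u_b\ge0,\qquad Z\le2\Delta .
\label{positive}
\ee

Condition (\ref{hyp}) holds near the big bang. While it holds, (\ref{dust}) and
(\ref{positive}) give
\be
\frac d{d\theta}\bigl(a^2\dot\Delta-2a\dot a\Delta\bigr)\ge(10-7a^3)\Delta .
\ee
By continuity, (\ref{hyp}) and (\ref{positive}) therefore hold at least until $a=1$, for every $k$.
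For large $k$ this covers the whole period of horizon crossing.

\subsection{Growth inside the horizon}

We rewrite (\ref{dressed}), with $\omega=0$, in terms of
\be
X=y/\sqrt a,\qquad \Pi=\sqrt a\,(p-\cH y/2).
\ee
Direct differentiation gives
\be
\dot X=\Pi+\sqrt a\,r_1,\qquad
\dot\Pi=KX+a^{3/2}\bigl[W(Y-y)+r_2-\cH r_1/2\bigr],
\ee
where $K=V+a^2\gamma f_b=V+2k^2G$. The variational form of (\ref{cloud}) gives
\be
G=\sup_v\ v_b^2\Big/\int_0^\infty(1+\mu\xi)(1+g\xi)(v_\xi^2+k^2v^2)\,d\xi\ \le\ \frac1k .
\label{G}
\ee
Now $\kappa\sqrt E=\sqrt3\,Za^{-3/2}$. Whenever $\cH\le k$ we have $|W|\le Ck\cH$, and
(\ref{remainder}) becomes
\be
|X-\Delta|\le\frac{CZ}{ka^2},\quad |\Pi-\dot\Delta|\le\frac{CZ}a,\quad
|\dot X-\Pi|\le\frac{C\cH Z}{ka},\quad |\dot\Pi-KX|\le C\cH Z .
\label{errors}
\ee

Consider the range
\be
\alpha_0/\sqrt k\le a\le k/x_0,\qquad\hbox{in which}\qquad V/k\le12/\alpha_0^2+3/x_0 .
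\label{range}
\ee
We fix the numbers $\alpha_0$ and $x_0$ large enough for the smallness conditions below, and then take $k$
large. We shall use the elementary bounds
\be
\cH\le V,\quad g\le V,\quad 1/a\le\sqrt V,\quad \dot a/a\le\sqrt V,\quad |\dot V|\le2V^{3/2}.
\ee
The trial function $v=e^{-k\xi}$ in (\ref{G}) gives $1/G\le k+(\mu+g)/2+\mu g/2k$.
It follows that $0\le1-kG\le V/k$, and so
\be
K=q^2+O(V),\qquad q=\sqrt{2k}.
\ee

As long as (\ref{hyp}) holds, (\ref{positive}) and (\ref{errors}) give
$X=\Delta[1+O(\alpha^{-2})]$ and $Z\le3X$. The ratio $R=\Pi/(qX)$ then obeys
\be
\dot X/X=qR+O(V/q),\qquad \dot R=(1+R)\bigl[q(1-R)+O(V/q)\bigr],
\label{riccati}
\ee
the second form being valid for $R\ge-1/2$. We require that the error in the
square bracket be less than $q/4$, and that $\sqrt V\le q/8$. Then $R$ cannot cross either
$-1/2$ or $1/2$ from above.

At the start of the range, $\dot\Delta>0$, so (\ref{errors}) gives $R\ge-C/\alpha_0\ge-1/2$. By the
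scaling limit, $R$ is also bounded above there, uniformly in $k$. Whenever $|R-1|$ exceeds a
certain fixed multiple of $V/k$, eqn.~(\ref{riccati}) makes it decay at a rate of at least $q/4$, while
$V$ decays at a rate of at most $q/4$. Therefore
\be
|R-1|\le CV/k .
\label{R}
\ee
In particular $R\ge1/2$ at $a=1$ for large $k$, and hence afterwards. By (\ref{errors}) this implies
$\dot\Delta/\Delta\ge q/3>2\dot a/a$. Condition (\ref{hyp}) thus cannot fail, and these estimates hold
throughout the range (\ref{range}).

Eqns.~(\ref{riccati}) and (\ref{R}) give $\dot X/X=q+O(V/q)$. Moreover
$\int_{a_1}^{a_2}V\,da/\dot a\le C(1/a_1+\sqrt{a_2})$. For any two times in the range, we conclude that
\be
\Bigl|\,\bigl[\ln\Delta-q\theta\bigr]_{a_1}^{a_2}\Bigr|\le
C\Bigl(\frac1{a_1\sqrt k}+\sqrt{\frac{a_2}k}\,\Bigr).
\label{variation}
\ee
At fixed $\alpha$, the scaling limit shows that $k^2\Delta e^{-q\theta}$ converges as $k\to\infty$. The limit is
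strictly positive, because $k^2\Delta/\alpha^2$ is nondecreasing and is close to $\alpha^2$ for small
$\alpha$. By (\ref{variation}), this limit tends in turn to a constant $C_1$ as $\alpha\to\infty$, with
$0<C_1<\infty$. Using (\ref{variation}) once more, we arrive at
\be
\Delta=C_1k^{-2}e^{\sqrt{2k}\,\theta}
\Bigl[1+O\Bigl(\frac1{a\sqrt k}+\sqrt{\frac ak}\,\Bigr)+o(1)\Bigr].
\label{wkb}
\ee
Here $o(1)$ tends to zero as $k\to\infty$, uniformly in the range (\ref{range}).

\subsection{The return to four-dimensional gravity}

The rapid growth ends when $x=k/a$ is of order one, that is, when the wavelength reaches the AdS radius.
Fix $x_1\ge x_0$, and put $a_1=k/x_1$, $t=\ln(a/a_1)$ and $\psi=a\Pi/\dot a$. At $t=0$ we have
$q\theta=\Lambda\sqrt k-2\sqrt{x_1}+o(1)$. Eqns.~(\ref{R}) and (\ref{wkb}) then give
\be
\begin{pmatrix}X\\ \psi\end{pmatrix}_{t=0}
=C_1k^{-2}e^{\Lambda\sqrt k}\,e^{-2\sqrt{x_1}}
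\begin{pmatrix}1+O(x_1^{-1/2})+o(1)\\ \sqrt{x_1}\,[1+O(x_1^{-1/2})+o(1)]\end{pmatrix},
\label{data}
\ee
where the constants in the $O$ terms do not depend on $x_1$.

For $t\ge0$ we let constants depend on $x_1$. Using (\ref{errors}) and $\ddot a=3a^2$, we find
\be
\frac{dX}{dt}=\psi+\dots,\qquad
\frac{d\psi}{dt}=-\frac\psi2+\Bigl(\frac32+\frac{k^2G}a\Bigr)X+\dots,
\label{late}
\ee
where the omitted terms are $O(a^{-3/2})(|X|+|\psi|+Z)$.

Condition (\ref{hyp}) need no longer hold, so we bound $Z$ directly from (\ref{energy}). We have
$E/a=k(Z/a)^2$, $F/a=\sqrt2\,k\Delta/a^2$ and $|u_b|\le\sqrt2Z$. Integrating (\ref{energy}) from $t=0$,
and arguing as for (\ref{response}), we obtain
\be
\sup_{[0,t]}\frac Za\le C\Bigl[\frac{Z(0)}{a_1}+\sup_{[0,t]}\frac{|\Delta|}a
+\int_0^t\Bigl(\Bigl|\frac{d\Delta}{dt}\Bigr|+|\Delta|\Bigr)\frac{dt}a\Bigr].
\ee
Let $m(t)=\sup_{[0,t]}(|X|+|\psi|)/a$. By (\ref{errors}), $\Delta$ and $d\Delta/dt$ differ from $X$
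and $\psi$ by $O(a^{-3/2}Z)$. These differences contribute $O(k^{-3/2})\sup(Z/a)$ to the right side and
can be absorbed on the left. Since $Z(0)\le3X(0)$, it follows that
\be
Z/a\le C(1+t)\,m(t).
\ee

With constant coefficients, that is without the term in $G$, the system (\ref{late}) has
the exponents $1$ and $-3/2$. That term is integrable, because $0\le k^2G/a\le x_1e^{-t}$.
The propagator from $t'$ to $t$ is thus bounded by $Ce^{t-t'}$, and variation of constants gives
\be
m(t)\le Cm(0)+Ck^{-3/2}\int_0^te^{-3t'/2}(1+t')\,m(t')\,dt' .
\ee
Hence $m(t)\le Cm(0)$. It follows that $X/a$ and $\Delta/a$ converge to a common limit, and that the
omitted terms in (\ref{late}) change this limit by only $O(k^{-3/2})\,m(0)$.

It remains to let $k\to\infty$ in the coefficient $k^2G/a$. The weight in (\ref{G}) is at least
$1+a\xi$, and it tends to this value at fixed $x$ and $k\xi$. For the weight $1+a\xi$, the supremum is
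attained by the Bessel function $v=K_0(x+k\xi)$ and equals $K_0(x)/[kK_1(x)]$. This bounds $G$ from
above, and the same $v$, used as a trial function, gives a matching lower limit. Thus
$k^2G/a\to xK_0(x)/K_1(x)$. By dominated convergence, the limit of $X/a$ is asymptotically that
computed from
\be
\frac{d^2X}{dt^2}+\frac12\frac{dX}{dt}=\Bigl[\frac32+\frac{xK_0(x)}{K_1(x)}\Bigr]X .
\label{limit}
\ee
This is the usual growth equation with the static Randall-Sundrum force law \cite{gt}.

In the variable $\varrho=2\sqrt x$, eqn.~(\ref{limit}) reads
$X_{\varrho\varrho}=[6/\varrho^2+K_0(x)/K_1(x)]X$. The bracket is $1+O(\varrho^{-2})$ at large $\varrho$.
The equation therefore has a solution $\cX$ for which both $\cX$ and $-\cX_\varrho$ equal
$e^{-\varrho}[1+O(1/\varrho)]$ \cite{olver}. The first-order system for $(X,dX/dt)$ has
positive off-diagonal coefficients, so it preserves componentwise inequalities between solutions.
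In particular, $\cX$ and $d\cX/dt$ stay positive. The combination $e^{-t}(3\cX+2\,d\cX/dt)$ then
increases, and so $x\cX$ tends to a strictly positive constant $C_2$ as $x\to0$.

Finally, for large $k$ the data (\ref{data}) lie between $1\pm Cx_1^{-1/2}$ times those of
$C_1k^{-2}e^{\Lambda\sqrt k}\cX$, with $C$ independent of $x_1$. The evolution preserves these
inequalities. Letting first $k\to\infty$ and then $x_1\to\infty$, we obtain
\be
\lim_{a\to\infty}\frac\Delta a=\bigl[C_1C_2+o(1)\bigr]\,k^{-3}e^{\Lambda\sqrt k}.
\ee
By (\ref{Qdust}) this is (\ref{main2}), with $C_\infty=5C_1C_2/7$.

\section{Discussion}

In Section II we saw that the picture of an oscillator at the end of a string, proposed as a toy model in
ref.~\cite{bbc}, is exact for scalar perturbations once Fermi coordinates are used. For
any expansion history of the class considered, the series in the coupling converges at the rate
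(\ref{series}). The bulk can also be replaced by a local frequency shift, with the error
(\ref{remainder}).

In Section III we found that a fluid with pressure exchanges almost nothing with the bulk once it
is well inside the horizon. Sound is slower than light, so it cannot emit gravitons resonantly.
The change in its amplitude is produced at horizon crossing, and at high energy this process is
self-similar. This explains why the enhancement saturates.

In Section IV we found that without pressure the local frequency shift drives an instability.
It lasts from horizon crossing until the wavelength is stretched to $\ell$.
Restoring units, the exponent is $\Lambda\sqrt{k\ell/a_\sigma}$, where $a_\sigma$ is the scale
factor at $\rho=\sigma$. If the matter era ends earlier, eqn.~(\ref{wkb}) gives the growth accumulated by
then. Between any two fixed times this growth is of the form $\exp(c\sqrt k)$ with $c>0$, so the
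power of $k$ in (\ref{series}) cannot be lowered. Although each mode evolves uniquely
\cite{deffayet}, no estimate with a finite loss of spatial derivatives can hold for linearized dust.

Several limitations should be stated. We have characterized $C_1$, $C_2$ and $Q_\infty(w)$ through
problems independent of $k$, but we have not evaluated them. We proved that $C_1$ and $C_2$ are
positive. We did not prove that $Q_\infty(w)\neq0$, although the numerical results of ref.~\cite{chks} indicate
this for radiation. The results (\ref{main1}) and (\ref{main2}) refer to the initial condition
(\ref{initial}), whereas (\ref{series}), (\ref{remainder}) and (\ref{nodiss}) hold for any initial
data of finite energy. Lastly, the exponential growth will in practice be ended by nonlinearity or by a small
velocity dispersion. An early matter-dominated phase at densities near the brane tension
therefore appears to be a sensitive probe of the extra dimension, for example through the formation of
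primordial black holes. Making that quantitative requires a nonlinear treatment.

\end{document}
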